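\documentclass[12pt]{amsart}
\usepackage{a4wide,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A short proof of the structure theorem for $(-\beta)$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Steiner proved that, for every Yrrap number $\beta \ge (1+\sqrt5)/2$, the distances between consecutive $(-\beta)$-integers are coded by a fixed point of an anti-morphism on a finite alphabet.
We give a short and self-contained proof of this theorem, with the same alphabet and the same anti-morphism.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the real numbers whose expansion in a negative base $-\beta < -1$ has no fractional part.
They are called \emph{$(-\beta)$-integers}, and our purpose is to derive their structure by an elementary argument.

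The model for these numbers comes from positive bases.
With R\'enyi's transformation $T_\beta(x) = \beta x - \lfloor \beta x \rfloor$ of $[0,1)$, see~\cite{Renyi}, the non-negative \emph{$\beta$-integers} form the set $\mathbb{Z}_\beta^+ = \bigcup_{n\ge0} \beta^n\, T_\beta^{-n}(0)$.
The distances between consecutive elements were determined by Thurston~\cite{Thurston}.
When there are finitely many of them, Fabre~\cite{Fabre} showed that their sequence is fixed by a substitution.

For the base $-\beta$, put
\[
\ell = \frac{-\beta}{\beta+1}\,, \qquad r = \frac{1}{\beta+1}\,, \qquad I = [\ell, r)\,, \qquad \mbox{so that} \quad r = \ell + 1\,, \quad -\beta r = \ell\,.
\]
Let $\pi(x)$ be the element of $I$ that is congruent to $x \in \mathbb{R}$ modulo~$1$.
The \emph{$(-\beta)$-transformation} of Ito and Sadahiro~\cite{IS} and the set of $(-\beta)$-integers are
\[
T:\, I \to I\,, \quad x \mapsto \pi(-\beta x)\,, \qquad \mbox{and} \qquad \mathbb{Z}_{-\beta} = \bigcup_{n\ge0} (-\beta)^n\, T^{-n}(0)\,.
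\]
One calls $\beta$ an \emph{Yrrap number} if the orbit $V_\beta = \{T^n(\ell) \mid n \ge 0\}$ is finite.
Below the golden ratio, we have $T^{-1}(0) = \{0\}$ and thus $\mathbb{Z}_{-\beta} = \{0\}$.

Ambro\v{z}, Dombek, Mas\'akov\'a and Pelantov\'a~\cite{ADMP} coded $\mathbb{Z}_{-\beta}$ by means of digit strings that are extremal for the alternate order.
Their alphabet is infinite, and they project it to a finite one when $\beta$ is an Yrrap number; see also~\cite{Dombek}.
The theorem that we reprove (Theorem~\ref{t:main} below) is due to Steiner \cite[Theorem~3]{Steiner}.
His proof has two parts.
First, an induction matches the fixed point of an auxiliary anti-morphism with a subdivision of the real line.
Then the alphabet is shown to be finite, by a primitivity argument after G\'ora~\cite{Gora} that treats $\beta > 2$, $\frac{1+\sqrt5}{2} < \beta \le 2$ and $\beta = \frac{1+\sqrt5}{2}$ separately, followed by a discussion of the cases $0 \in V_\beta$ and $0 \notin V_\beta$.
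In~\cite{Delone}, Steiner simplified the first part and extended it to all~$\beta$, using a map $\iota:\, \mathbb{R} \to I$ and an anti-morphism given by an explicit list of cases.
For the finiteness of the alphabet, that paper refers to~\cite{ADMP,Steiner}.

We take the auxiliary anti-morphism and the use of return words (cf.~\cite{Durand}) from~\cite{Steiner}.
The map~$\iota$, Lemma~\ref{l:iota}, and the observation that $\iota$ is a piecewise translation come from~\cite{Delone}.
The proof becomes shorter for two reasons.
First, we define the pieces of the subdivision by the way $\iota$ acts on them and read the word off the pieces, so that no positions have to be computed (Lemma~\ref{l:spell}).
Second, we replace primitivity by the density of the preimages of~$0$.
This density is known, since $T$ is locally eventually onto for $\beta \ge \frac{1+\sqrt5}{2}$, see \cite{Gora} and \cite[Theorem~2.2]{LS}, and following the growth of an interval is a standard device.
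The point here is that, for intervals avoiding the preimages of~$0$, the single inequality $\beta M \le M + M/\beta$ suffices (Lemma~\ref{l:dense}).
No result from the literature is used in the proofs.

\section{$\beta$-integers}
We first illustrate the method in the classical case; Section~\ref{s:neg} does not depend on this.
For $x \ge 0$, let $\iota_+(x) = T_\beta^n(\beta^{-n} x)$, where $n \ge 0$ is any integer with $x < \beta^n$.
Then $\iota_+(\beta x) = T_\beta(\iota_+(x))$, and $\mathbb{Z}_\beta^+$ is the set of zeros of~$\iota_+$.
Call $[z, z+d)$, $0 < d \le 1$, a tile if $\iota_+(z+x) = x$ for $0 \le x < d$.
For such a tile, we have
\[
\iota_+(\beta z + y) = y - \lfloor y \rfloor \qquad (0 \le y < \beta d)\,.
\]
Hence $\beta\, [z, z+d)$ consists of $\lceil \beta d \rceil - 1$ tiles of length~$1$, followed by one of length $\beta d - \lceil \beta d \rceil + 1$.
This rule is Fabre's substitution.
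Applied repeatedly to the tile $[0,1)$, it divides $[0,\infty)$ into tiles, whose left endpoints are the elements of~$\mathbb{Z}_\beta^+$.

For a negative base, the tiles behave in the same way, but their endpoints need not be $(-\beta)$-integers.
We must therefore also bound the number of tiles between two consecutive $(-\beta)$-integers.

\section{$(-\beta)$-integers} \label{s:neg}
We start with the analogue of~$\iota_+$, following \cite[Lemmas~1 and~2]{Delone}.

\begin{lemma} \label{l:iota}
For any $\beta > 1$, there is a map $\iota:\, \mathbb{R} \to I$ such that
\[
\iota(x) = x \quad \big(x \in (\ell, r)\big), \qquad \iota(-\beta x) = T(\iota(x)) \quad (x \in \mathbb{R}), \qquad \iota^{-1}(0) = \mathbb{Z}_{-\beta}\,.
\]
\end{lemma}

\begin{proof}
If $y \in (\ell, r)$, then $-y/\beta \in (\ell, r)$ and $T(-y/\beta) = y$.
Thus $T^n\big((-\beta)^{-n} x\big)$ has the same value for all $n \ge 0$ with $(-\beta)^{-n} x \in (\ell, r)$, and we call this value $\iota(x)$.
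The first two identities and the inclusion $\iota^{-1}(0) \subseteq \mathbb{Z}_{-\beta}$ are immediate.

Conversely, let $x = (-\beta)^n y$ with $y \in T^{-n}(0)$, so that $\iota(x) = T^n(\iota(y))$.
We have $\iota(y) = y$ if $y \ne \ell$, and $\iota(\ell) = T(\iota(r)) = T(\ell)$ because $\iota(r) = T(-r/\beta) = \ell$.
Since $T(0) = 0$, we get $\iota(x) = 0$ in both cases.
\end{proof}

Now let $\beta$ be an Yrrap number, and $V'_\beta = V_\beta \cup \{0\}$.
The points of $V'_\beta$ and the components of $I \setminus V'_\beta$, which are open intervals, will be called \emph{cells}.
They form a finite partition $A_\beta$ of~$I$, which we use as an alphabet.
We write $x$ for the cell $\{x\}$, and $\widehat{0}$ for the open cell with left endpoint~$0$.
For a word $v \in A_\beta^*$, let $L(v)$ be the sum of the lengths of its letters.

The integer translates of the cells are the pieces obtained by cutting $\mathbb{R}$ at the points of $V'_\beta + \mathbb{Z}$.
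Multiplication by $-\beta$ sends the endpoints of each cell $a$ into $V'_\beta + \mathbb{Z}$, because $T(V'_\beta) \subseteq V'_\beta$ and $-\beta r = \ell$.
Therefore, we can write
\begin{equation} \label{e:psi}
-\beta a = (b_1 + k_1) \cup \cdots \cup (b_m + k_m) \qquad (b_i \in A_\beta,\ k_i \in \mathbb{Z}),
\end{equation}
with the pieces listed from left to right.
Set $\psi_\beta(a) = b_1 \cdots b_m$, and extend $\psi_\beta$ to an \emph{anti-morphism} of~$A_\beta^*$, i.e., $\psi_\beta(v w) = \psi_\beta(w)\, \psi_\beta(v)$.
Equivalently, one cuts $a$ at the points of $T^{-1}(V'_\beta)$ and lists the $T$-images of the pieces from right to left.
This is the definition in~\cite{Steiner}, where open cells are named by their midpoints.

A \emph{tile of type} $a \in A_\beta$ is a set $a + c$, $c \in \mathbb{R}$, such that
\[
\iota(x + c) = x \quad \mbox{for all}\ x \in a\,.
\]
Any point $y$ of a tile determines both the tile and its type, since $a$ is the cell containing $\iota(y)$ and $c = y - \iota(y)$.
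Thus distinct tiles are disjoint.
We say that a set \emph{spells} $v \in A_\beta^*$ if it is a finite union of tiles whose types, from left to right, form the word~$v$.

\begin{lemma} \label{l:spell}
If $K$ spells $v$, then $-\beta K$ spells $\psi_\beta(v)$.
\end{lemma}

\begin{proof}
As multiplication by $-\beta$ reverses the order, it suffices to consider one tile $K = a + c$.
For $y = -\beta x$ with $x \in a$, Lemma~\ref{l:iota} gives
\[
\iota(y - \beta c) = T(\iota(x + c)) = T(x) = \pi(y)\,.
\]
By~\eqref{e:psi}, the set $-\beta K$ is therefore the union of the tiles $b_i + k_i - \beta c$, of types~$b_i$.
\end{proof}

The cells $0$ and $\widehat{0}$ are tiles, so the interval $(-\beta)^n\, \widehat{0}$ spells $\psi_\beta^n(\widehat{0})$ for all $n \ge 0$.
These intervals exhaust both open half-lines.
Hence the tiles form a locally finite partition of~$\mathbb{R}$, in which points and open intervals alternate.
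Number them from left to right as $K_j$, $j \in \mathbb{Z}$, with $K_0 = \{0\}$, and let $u_j$ be the type of~$K_j$.
Then $u_0 = 0$, the word $u_1 u_2 \cdots$ starts with all the words $\psi_\beta^{2n}(\widehat{0})$, and $\cdots u_{-2} u_{-1}$ ends with all the words $\psi_\beta^{2n+1}(\widehat{0})$.
This means that $u = \cdots u_{-1} u_0 u_1 \cdots$ is the fixed point of $\psi_\beta$ considered in~\cite{Steiner}.
By Lemma~\ref{l:iota},
\begin{equation} \label{e:zero}
\mbox{the tiles of type $0$ are exactly the points of $\mathbb{Z}_{-\beta}$.}
\end{equation}

Assume in addition that $\beta \ge (1+\sqrt5)/2$, i.e., $-1/\beta \ge \ell$.
Then $T(-1/\beta) = 0$, thus $(-\beta)^n \in \mathbb{Z}_{-\beta}$ for all $n \ge 0$, and $0$ occurs infinitely often in both halves of~$u$.
Cutting $u$ before each letter~$0$ divides it into the \emph{return words} of~$0$.
Let $R_\beta$ be the set of these words, and $w_\beta$ the one that starts at~$u_0$.
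For $0 \le x < 1$, we have $\iota(x) = T(-x/\beta) = \pi(x)$.
Hence $w_\beta$ is spelled by $[0,1)$, and it lists the cells in $[0,r)$ followed by those in $[\ell,0)$.

For $w \in R_\beta$, the word $w0$ is spelled by an interval, so $\psi_\beta(w0)$ is a factor of~$u$ by Lemma~\ref{l:spell}.
As it begins and ends with~$0$, there is a unique factorisation
\[
\psi_\beta(w0) = w_1 \cdots w_m\, 0 \qquad (w_i \in R_\beta).
\]
We define the anti-morphism $\varphi_{-\beta}$ of $R_\beta^*$ by $\varphi_{-\beta}(w) = w_1 \cdots w_m$.

\begin{theorem}[Steiner] \label{t:main}
Let $\beta \ge (1+\sqrt5)/2$ be an Yrrap number.
Then $R_\beta$ is finite.
There is a unique word $u' = \cdots u'_{-2} u'_{-1} u'_1 u'_2 \cdots$ over $R_\beta$ such that, for all $n \ge 0$, $u'_1 u'_2 \cdots$ starts with $\varphi_{-\beta}^{2n}(w_\beta)$ and $\cdots u'_{-2} u'_{-1}$ ends with $\varphi_{-\beta}^{2n+1}(w_\beta)$.
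This word is fixed by~$\varphi_{-\beta}$, and
\[
\mathbb{Z}_{-\beta} = \{z_k \mid k \in \mathbb{Z}\}\,, \quad \mbox{where} \quad z_k = \sum_{j=1}^k L(u'_j)\,, \quad z_{-k} = - \sum_{j=1}^k L(u'_{-j}) \qquad (k \ge 0).
\]
The distances between consecutive $(-\beta)$-integers are exactly the numbers $L(w)$, $w \in R_\beta$.
\end{theorem}

The finiteness of $R_\beta$ rests on the next lemma, in which $\beta$ need not be an Yrrap number.

\begin{lemma} \label{l:dense}
For any $\beta \ge (1+\sqrt5)/2$, the set $P = \bigcup_{n\ge0} T^{-n}(0)$ is dense in~$I$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of the lengths of the intervals contained in $I \setminus P$, and suppose that $M > 0$.
Take a non-empty open interval $J \subseteq I \setminus P$, of length~$|J|$.
Its images under iterates of $T$ avoid~$P$ as well.
In particular, $-\beta J$ contains no integer, so it is an integer translate of an interval $(p,q) \subseteq (0,1)$.

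If $r \notin (p,q)$, then $T(J)$ is an interval, thus $\beta\, |J| \le M$.
If $r \in (p,q)$, then
\[
T(J) = (p, r) \cup [\ell, q-1) \qquad \mbox{and} \qquad T\big((p,r)\big) = (\ell, -\beta p)\,,
\]
thus $q - r \le M$ and $\beta\, (r - p) \le M$.
In both cases, $\beta\, |J| = q - p \le M + M/\beta$.
Taking the supremum over~$J$, we obtain
\[
\beta M \le M + M/\beta\,,
\]
which forces $\beta = (1+\sqrt5)/2$.
But then $\ell = -1/\beta$ belongs to~$P$, so the second case never occurs, and $\beta M \le M$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write the $(-\beta)$-integers in increasing order as $z_k$, $k \in \mathbb{Z}$, with $z_0 = 0$.
For $k \ge 1$, let $u'_k$ and $u'_{-k}$ be the words spelled by $[z_{k-1}, z_k)$ and $[z_{-k}, z_{1-k})$.
By~\eqref{e:zero}, these are the successive return words of $0$ in~$u$.
An interval spelling $w$ has length $L(w)$, which gives the formulae for $z_{\pm k}$ and for the distances.

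To each interval $[z_i, z_j]$, $i < j$, corresponds a factor of $u'$ with $j - i$ letters, which we call its code.
If this code is~$W$, then the code of $[-\beta z_j, -\beta z_i]$ is $\varphi_{-\beta}(W)$.
For $j = i+1$, this is Lemma~\ref{l:spell} together with the definition of~$\varphi_{-\beta}$, and the general case follows by concatenation in reverse order.
Hence $u'$ is fixed by $\varphi_{-\beta}$, and $(-\beta)^n\, [0,1]$ has the code $\varphi_{-\beta}^n(w_\beta)$.
This proves the prefix and suffix conditions.
They determine $u'$ because the intervals $(-\beta)^n\, [0,1]$ cover~$\mathbb{R}$.

Finally, the sets $T^{-n}(0)$ increase with~$n$, so Lemma~\ref{l:dense} provides an $N$ such that each of the finitely many open cells meets $T^{-N}(0)$.
Every open tile then contains a point $x$ with
\[
\iota\big((-\beta)^N x\big) = T^N(\iota(x)) = 0\,.
\]
Thus, in the partition of $\mathbb{R}$ into the sets $(-\beta)^N K_j$, every second set contains a $(-\beta)$-integer.
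An interval $[z_k, z_{k+1}]$ meets at most three of these sets, for otherwise two adjacent ones would lie in $(z_k, z_{k+1})$.
By Lemma~\ref{l:spell}, every return word is therefore a factor of one of the finitely many words $\psi_\beta^N(abc)$, $a, b, c \in A_\beta$.
Hence $R_\beta$ is finite.
\end{proof}

\begin{example}
Let $\beta = 1 + \sqrt2$.
Then $\ell = -1/\sqrt2$, and $t = T(\ell) = -r$ is fixed by~$T$.
The open cells are $a = (\ell, t)$, $b = (t, 0)$ and $c = (0, r)$.
From $-\beta a = (t+1, t+2)$, $-\beta b = (0, t+1)$ and $-\beta c = (\ell, 0)$, we read off
\[
\psi_\beta: \quad \ell \mapsto t\,, \quad a \mapsto b\, 0\, c\, \ell\, a\,, \quad t \mapsto t\,, \quad b \mapsto c\, \ell\, a\,, \quad 0 \mapsto 0\,, \quad c \mapsto a\, t\, b\,.
\]
With $X = w_\beta = 0\, c\, \ell\, a\, t\, b$ and $Y = 0\, c\, \ell\, a\, t\, a\, t\, b$, we get $\psi_\beta(X0) = XY0$ and $\psi_\beta(Y0) = XXY0$.
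Thus $R_\beta = \{X, Y\}$ and
\[
\varphi_{-\beta}: \quad X \mapsto XY\,, \quad Y \mapsto XXY\,.
\]
The two distances are $L(X) = 1$ and $L(Y) = \sqrt2$.
\end{example}

\section{Conclusions}
The proof uses the finiteness of $V_\beta$ to obtain finitely many cells.
The condition $\beta \ge (1+\sqrt5)/2$ serves to put $1$ in $\mathbb{Z}_{-\beta}$ and to prove Lemma~\ref{l:dense}.
The tiling itself exists for every Yrrap number, and it describes all fibres of~$\iota$, which are the sets $S_{-\beta}(x)$ of~\cite{Steiner}.

The argument also gives a crude a priori bound for the distances.
Let $E_n$ be the set of cells that meet $T^{-n}(0)$.
A cell $a$ belongs to $E_{n+1}$ if and only if $\psi_\beta(a)$ has a letter in~$E_n$.
So the chain $\{0\} = E_0 \subseteq E_1 \subseteq \cdots$ is constant as soon as two successive terms agree, and we can take $N = \#A_\beta - 1 = 2\, \#V'_\beta - 1$ in the proof of Theorem~\ref{t:main}.
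Three consecutive tiles have total length less than~$2$, hence
\[
L(w) < 2\, \beta^{2\, \#V'_\beta - 1} \qquad (w \in R_\beta).
\]
We do not claim that this is close to the true order of growth.
For numbers that are not Yrrap, Lemma~\ref{l:dense} still holds, but the distances can be unbounded, see~\cite{Delone}.

\end{document}
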